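\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T^2}
\newcommand{\M}{\mathcal M}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\tO}{\tilde\Omega}
\newcommand{\tS}{\tilde\Sigma}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Delaunay-like liquid drops]{A short construction of Delaunay-like equilibria in the liquid drop model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An equilibrium of Gamow's \emph{liquid drop model} is a bounded region $\Omega\subset\R^3$ such that
$$
H_{\partial\Omega}(x)+\int_\Omega\frac{dy}{|x-y|}
$$
is constant on $\partial\Omega$. Del Pino, Musso and Z\'u\~niga found equilibria of every large volume that resemble a Delaunay unduloid bent into a closed necklace. We give a short, self-contained proof of their theorem, for every neck size. The balancing condition comes from the behavior of the energy under dilations. Hence the bending correction to the curvature is never computed, and the Coulomb potential is needed only up to a bounded error. One application of Schauder's fixed point theorem then gives a solution with the prescribed volume. We also show that a sign in the original formula for the number of periods must be changed unless the neck size is allowed to drift, and we prove the result for both signs.
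\end{abstract}

\maketitle

\section{Introduction}

The liquid drop energy of a bounded open set $\Omega\subset\R^3$ is
$$
\mathcal E(\Omega)=\Per(\Omega)+\frac12\int_\Omega\int_\Omega\frac{dx\,dy}{|x-y|}.
$$
In the theory of Gamow \cite{Gamow} and Bohr--Wheeler \cite{BW}, $\Omega$ is a uniformly charged nucleus, held together by surface tension and pushed apart by its own charge. The critical points of $\mathcal E$ among sets of volume $m$ are the solutions of
\begin{equation}\label{EL}
H_{\partial\Omega}(x)+\int_\Omega\frac{dy}{|x-y|}=\lambda\quad\text{on }\partial\Omega,\qquad |\Omega|=m,
\end{equation}
where $\lambda$ is an unknown constant and $H_{\partial\Omega}$ is the sum of the principal curvatures.

Balls solve \eqref{EL} for all $m$. Without the Coulomb term they would be the only bounded connected solutions, by Alexandrov's theorem. Chodosh and Gianocca \cite{CG} recently proved that balls are the only minimizers for $m\le m_*\approx3.51$ and that there is no minimizer for $m>m_*$; see \cite{CMT} for the history of this question. Other critical points include the branches bifurcating from balls \cite{Frank,DGM}, the tori and double tori of Ren and Wei \cite{RW1,RW2}, and the double spheres of del Pino, Frank and Musso \cite{dPFM}.

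This paper concerns the necklaces of del Pino, Musso and Z\'u\~niga \cite{dPMZ}. These are modeled on coiled unduloids, which Caldiroli and Musso \cite{CM} had used for a prescribed mean curvature problem. In \cite{dPMZ} every large volume is attained by a necklace with small necks. Averkiou, del Pino and Musso \cite{AdPM} then evaluated the coefficient in the solvability condition of \cite{dPMZ}, corrected the leading constant, and extended the result to all neck sizes. They take the existence argument from \cite{dPMZ}, where it rests on long expansions of both terms in \eqref{EL}. Our purpose is to give a proof that needs neither expansion.

\subsection{Delaunay unduloids and their collars}
For $0<a<\frac12$ put $e=1-2a$, $q=a(1-a)$ and
$$
w(t)=\sqrt{1-e^2\sin^2t},\qquad r(t)=\frac{w(t)+e\cos t}2,\qquad z(t)=\int_0^t r(\tau)\,d\tau .
$$
The unduloid $\Sigma(a)$ with neck size $a$ and mean curvature $2$, and its outer unit normal, are given by
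\begin{equation}\label{param}
y_a(t,\theta)=(r\cos\theta,\,r\sin\theta,\,z),\qquad \nu_a(t,\theta)=(w\cos\theta,\,w\sin\theta,\,e\sin t).
\end{equation}
This form of Delaunay's classical surface is verified in the Appendix. One period corresponds to $0\le t\le2\pi$. We write $T_a=z(2\pi)$ for its length, $A_a$ for its area and $V_a$ for the volume it encloses.

Fix $\alpha\in(0,1)$ and let $\TT=(\R/2\pi\mathbb Z)^2$. We denote by $C^{k,\alpha}_s$ the space of $h\in C^{k,\alpha}(\TT)$ with
\begin{equation}\label{sym}
h(-t,\theta)=h(t,\theta)=h(t,\pi-\theta),
\end{equation}
and by $\|h\|$ the $C^{2,\alpha}$ norm. As in \cite{dPMZ}, we close up $n$ periods by means of the map
$$
X_R(y)=\Big(y_1,\ (R+y_2)\cos\frac{y_3}R,\ (R+y_2)\sin\frac{y_3}R\Big),\qquad 2\pi R=nT_a .
$$
For $R>2$ it is injective on the cylinder $\{y_1^2+y_2^2<4\}$, with $y_3$ taken modulo $2\pi R$. Thus, for large $n$ and small $h\in C^{2,\alpha}_s$,
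\begin{equation}\label{collar}
\tilde y=X_R(y_a+h\,\nu_a)
\end{equation}
parametrizes an embedded torus $\tS^n_h(a)$, which bounds a region $\tO^n_h(a)$. We call this region the \emph{normal perturbation} by $h$ of the collar $\tO^n_0(a)$.

\subsection{Main result}
Define
$$
\M(a)=\frac{2\pi a(1-a)T_a^2}{V_a},\qquad c_a=\Big(\frac{V_a}{\M(a)}\Big)^{1/3},\qquad C_a=\frac1{\M(a)}.
$$
The function $\M$ is the mass coefficient identified in \cite{AdPM}. Below, $[\,\cdot\,]$ is the integer part.

\begin{theorem}\label{t1}
Let $0<a<\frac12$. There is $C>0$ such that for all sufficiently large $m$, and
\begin{equation}\label{plus}
n=[\,C_a\,m(\log m+\log\log m)\,],
\end{equation}
Problem \eqref{EL} has a solution $\Omega$ with smooth boundary that satisfies
\begin{equation}\label{shape}
c\,(\log n)^{1/3}\,\Omega=\tO^n_h(b),\qquad \|h\|+|b-a|+|c-c_a|\le\frac C{\log n},
\end{equation}
for some numbers $b,c$ and some $h\in C^{2,\alpha}_s$. In \eqref{shape} one may prescribe either $b=a$ or $c=c_a$.

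If instead
\begin{equation}\label{minus}
n=[\,C_a\,m(\log m-\log\log m)\,],
\end{equation}
the same conclusions hold with $a$ replaced in them by a number $a_m=a+O\big(\frac{\log\log m}{\log m}\big)$.
\end{theorem}

\begin{remark}
Theorem 1 of \cite{dPMZ} (we refer to the arXiv text) is stated for small $a$, with $n$ within $1$ of \eqref{minus}, $b=a$ and $c=c_a$. Read literally, this cannot hold for any constants $c_a,C_a$. Indeed, taking volumes in \eqref{shape} gives $m\log n/n=V_ac_a^{-3}+O(1/\log m)$, whereas for such $n$
\begin{equation}\label{drift}
\frac{m\log n}n=\frac1{C_a}\Big(1+(2+o(1))\frac{\log\log m}{\log m}\Big).
\end{equation}
So either the sign or the neck size has to change, and Theorem \ref{t1} covers both options. The plus sign also appears in \cite{AdPM}.

We do not assert $b=a$ and $c=c_a$ simultaneously. The prescribed-volume arguments of \cite{dPMZ,AdPM} give neither equality, since they move the neck size and determine the dilation factor up to $1+o(1)$. Thus Theorem \ref{t1} contains the statement they establish, and adds rates for $b-a$ and $c-c_a$.
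\end{remark}

If $\Omega=\gamma^{1/3}\tO$, then \eqref{EL} becomes, with a new constant $\lambda$,
\begin{equation}\label{scaled}
H_{\partial\tO}+\gamma N=\lambda\quad\text{on }\partial\tO,\qquad \gamma\,|\tO|=m,\qquad\text{where } N(x)=\int_{\tO}\frac{dy}{|x-y|}.
\end{equation}
We solve the problem in this form.

\section{Scheme of the proof}

Theorem \ref{t1} follows from a statement in which both the number of periods and the volume are given exactly.

\begin{theorem}\label{t2}
Let $I\subset(0,\frac12)$ be a compact interval. There are $n_0$ and $C$ such that for all $a\in I$ and $n\ge n_0$, Problem \eqref{EL} with
$$
m=\M(a)\,\frac n{\log n}
$$
has a solution $\Omega$ with smooth boundary that satisfies \eqref{shape}.
\end{theorem}

We need three facts about unduloids. They are contained in \cite{AdPM}, and a short proof is given in the Appendix.

\begin{lemma}\label{del}
For $0<a<\frac12$,
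$$
A_a=3V_a+\pi a(1-a)T_a,\qquad \frac{dT_a}{da}>0,\qquad \frac{dV_a}{da}<0 .
$$
In particular $\M'>0$.
\end{lemma}

The ansatz \eqref{collar} and the symmetries \eqref{sym} are those of \cite{dPMZ}. As there, the linearized equation has a single obstruction, the Jacobi field $Z=w\sin\theta$, which corresponds to widening the necklace. In \cite{dPMZ} the equation is tested against $Z$. The result has size $1/n$, while $h$ has size $1/\log n$, and this is what makes precise expansions necessary.

We test against the dilation field $x\cdot\tilde\nu$ instead, where $\tilde\nu$ is the normal to the collar. This function is close to $RZ$, so it detects the same obstruction. By homogeneity, the resulting integral is an exact combination of area, volume and Coulomb energy, and their leading terms suffice. We also build the volume constraint into the definition of $\gamma$, and find $h$ and the neck size together by Schauder's theorem. Hence we need no linearization of the nonlocal term, no contraction estimate, and no continuous dependence of solutions on parameters. The method does not address local uniqueness.

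The tools themselves are known. The dilation identity is the usual way to compute $\lambda$ in \eqref{EL}; see \cite[Section 5]{CR} and its references. Pohozaev identities have replaced projections in other reductions, for instance in \cite{PWY}. The use of Schauder's theorem for a perturbation together with geometric parameters is familiar from the work of Kapouleas \cite{Kap}.

Sections \ref{sH} and \ref{sN} estimate the two terms of the equation, Section \ref{sJ} treats the linear operator, and Section \ref{sF} proves Theorem \ref{t2}.

\begin{proof}[Proof of Theorem \ref{t1}]
For both choices of $n$ we have $\log n=\log m+\log\log m+O(1)$. Hence $m\log n/n=\M(a)+O(1/\log n)$ in case \eqref{plus}, and \eqref{drift} holds in case \eqref{minus}. Since $\M'>0$, we can define $a_m$ by $\M(a_m)=m\log n/n$, and $a_m-a$ is $O(1/\log n)$ or $O(\log\log m/\log m)$, respectively. Theorem \ref{t2}, applied to $a_m$, gives a solution of volume $m$ that satisfies \eqref{shape} with $a_m$ in place of $a$. In case \eqref{plus} this implies \eqref{shape} itself.

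It remains to normalize $b$ or $c$. Let $b'=b+O(1/\log n)$ and $\sigma=T_{b'}/T_b$. Then $\sigma(y_b+h\nu_b)-y_{b'}$ is periodic, and is $O(1/\log n)$ in $C^{2,\alpha}$. In tubular coordinates around $\Sigma(b')$ we can therefore write
$$
\sigma(y_b+h\nu_b)=y_{b'}\circ\psi+k\,\nu_{b'}\circ\psi,
$$
where $\psi-\mathrm{id}$ and $k$ are periodic and $O(1/\log n)$ in $C^{2,\alpha}$. So $\psi$ is a diffeomorphism, and $h'=k\circ\psi^{-1}$ inherits \eqref{sym} and satisfies $\|h'\|=O(1/\log n)$. Since $\sigma X_R(y)=X_{\sigma R}(\sigma y)$, we get
$$
\sigma\,\tO^n_h(b)=\tO^n_{h'}(b').
$$
Thus \eqref{shape} also holds for $(h',b',\sigma c)$. We may take $b'=a$. Since $dT_b/db>0$, we may instead choose $b'$ so that $\sigma c=c_a$. In case \eqref{minus} we do the same with $a_m$.
\end{proof}

\emph{Conventions.} From now on $I'\subset(0,\frac12)$ is a compact interval containing $I$ in its interior. We consider $b\in I'$, large $n$, and $h\in C^{2,\alpha}_s$ with $\|h\|\le\eta$, where $\eta>0$ is small and fixed. Constants depend only on $I$, $I'$ and $\alpha$. The quantities $e,w,r,R,Z$ refer to the neck size $b$, and $\tO=\tO^n_h(b)$, $\tS=\partial\tO$. The area element of $\Sigma(b)$ is $d\sigma_b$, and $\langle u,v\rangle=\int_{\TT}uv\,d\sigma_b$.

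Under $\tilde y$, the maps $t\mapsto t+2\pi$, $t\mapsto-t$ and $\theta\mapsto\pi-\theta$ correspond to isometries of $\tO$: the rotation by $2\pi/n$ about the $x_1$-axis, and two reflections. We may therefore regard $H_{\tS}$ and $N|_{\tS}$ as functions on $\TT$ that satisfy \eqref{sym}.

\section{Estimate of the curvature of $\tS^n_h$}\label{sH}

Let $J_b=\Delta_{\Sigma(b)}+|\mathrm{II}|^2$ be the Jacobi operator of $\Sigma(b)$, where $\mathrm{II}$ is the second fundamental form. Recall that $-J_b$ is the linearization of the mean curvature under outward normal variations.

\begin{prop}\label{pH}
We have
\begin{equation}\label{H}
\|H_{\tS}-2+J_bh\|_{C^{0,\alpha}}\le C\big(n^{-1}+\|h\|^2\big).
\end{equation}
Moreover, with $\kappa=n^{-1}+\|h\|$, the area element, the volume and the outer unit normal $\tilde\nu$ satisfy
\begin{equation}\label{geo}
d\tilde\sigma=(1+O(\kappa))\,d\sigma_b,\qquad |\tO|=n\,(V_b+O(\kappa)),\qquad \tilde y\cdot\tilde\nu=R\,(Z+O(\kappa)).
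\end{equation}
\end{prop}

\begin{proof}
Let $\varepsilon=1/R=O(1/n)$. The map $X_R$ pulls the Euclidean metric back to
$$
g_\varepsilon=dy_1^2+dy_2^2+(1+\varepsilon y_2)^2dy_3^2 ,
$$
so we may compute with the surface $y=y_b+h\nu_b$ in this metric. The metric is independent of $y_3$, smooth in $\varepsilon$, and Euclidean at $\varepsilon=0$. Hence
$$
H_{\tS}=F(t,\theta,b,\varepsilon,h,Dh,D^2h),
$$
where $F$ is smooth, periodic in $(t,\theta)$ and independent of $n$. At $\varepsilon=0$, its first order Taylor polynomial in $(h,Dh,D^2h)$ is $2-J_bh$. The remainder is a multiple of $\varepsilon$ plus a quadratic form in $(h,Dh,D^2h)$, with coefficients that are smooth functions of the arguments of $F$. This gives \eqref{H}.

In the same way, the area element and the $g_\varepsilon$-unit normal $\nu^\varepsilon$ differ from $d\sigma_b$ and $\nu_b$ by $O(\kappa)$. The volume element is $(1+\varepsilon y_2)\,dy$, and $h$ changes the volume of a period by $O(\|h\|)$. Finally, $X_R(y)=DX_R(y)\,(y_1,R+y_2,0)$, so that
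$$
\tilde y\cdot\tilde\nu=y_1\nu_1^\varepsilon+(R+y_2)\,\nu_2^\varepsilon .
$$
Since $Z$ is the second component of $\nu_b$, \eqref{geo} follows.
\end{proof}

\section{Estimate of the interaction term}\label{sN}

The potential $N$ of the bounded set $\tO$ belongs to $C^1(\R^3)$, and its gradient is obtained by differentiating under the integral sign.

\begin{prop}\label{pN}
On the closure of $\tO$,
$$
N=\frac{2|\tO|}{nT_b}\,\log n+O(1),\qquad |\nabla N|\le C .
$$
\end{prop}

\begin{proof}
Let $p_k=X_R(0,0,kT_b)$ for $-n/2<k\le n/2$. Cut $\tO$, by half-planes bounded by the $x_1$-axis, into $n$ congruent cells $Q_k$, with $Q_k$ contained in a ball of fixed radius about $p_k$. Each cell has volume $|\tO|/n\le C$. By symmetry we may assume $x\in\overline{Q_0}$. For $y\in Q_k$ we have $|x-y|=d_k+O(1)$, where
$$
d_k=|p_k-p_0|=\frac{nT_b}\pi\sin\frac{\pi|k|}n\ge\frac{2T_b}\pi|k| .
$$
The function $1/\sin u-1/u$ is bounded on $(0,\pi/2]$. Hence there is a fixed $k_0$ such that for $|k|\ge k_0$ and $y\in Q_k$,
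$$
\frac1{|x-y|}=\frac1{T_b|k|}+O\Big(\frac1{k^2}+\frac1n\Big),\qquad \frac1{|x-y|^2}\le\frac C{k^2}.
$$
The remaining cells lie in a ball of fixed radius about $x$, on which both kernels are integrable. Integrating and summing over $k$ gives both claims, because $|\nabla N(x)|\le\int_{\tO}|x-y|^{-2}dy$.
\end{proof}

\section{Inversion of the Jacobi operator}\label{sJ}

The periodic Jacobi fields of an unduloid are well known; see \cite{MP} and \cite[Lemma 2.7]{CIM}. We include the short argument needed here.

\begin{prop}\label{pJ}
The operator
$$
L_bh=J_bh+\langle h,Z\rangle Z
$$
is an isomorphism from $C^{2,\alpha}_s$ onto $C^{0,\alpha}_s$, and $\|L_b^{-1}\|\le C$ for $b\in I'$.
\end{prop}

\begin{proof}
The metric of $\Sigma(b)$ is $r^2(w^{-2}dt^2+d\theta^2)$, and its principal curvatures are $w/r$ and $e\cos t/r$; see the Appendix. Thus
$$
r^2J_b=\mathcal L+\partial_\theta^2,\qquad \mathcal Lu=w(wu')'+(w^2+e^2\cos^2t)\,u .
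$$
From $ww'=-e^2\sin t\cos t$ we get $\mathcal Lw=w$, that is, $J_bZ=0$.

We claim that $Z$ spans the kernel of $J_b$ in $C^{2,\alpha}_s$. If $J_bh=0$, the $k$-th Fourier coefficient $u(t)$ of $h$ with respect to $\theta$ is even and periodic, and $\mathcal Lu=k^2u$.

For $|k|\ge1$ write $u=wv$. Then $(w^3v')'=(k^2-1)wv$, and so
$$
\int_0^{2\pi}\big(w^3|v'|^2+(k^2-1)\,w|v|^2\big)\,dt=0 .
$$
Hence $v=0$ if $|k|\ge2$, and $v$ is constant if $|k|=1$.

For $k=0$, the even solutions of $\mathcal Lu=0$ form a one-dimensional space. All the surfaces \eqref{param} have mean curvature $2$, so differentiation in $e$ gives one such solution:
$$
2\,\partial_ey_b\cdot\nu_b=w\cos t-e^2\sin t\int_0^t\frac{\sin^2\tau}{w(\tau)}\,d\tau .
$$
It is unbounded, so the periodic solution $u$ vanishes. Thus $h$ is a combination of $w\cos\theta$ and $w\sin\theta$, and \eqref{sym} excludes the first. This proves the claim.

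Now let $L_bh=0$. Pairing with $Z$ gives $\langle h,Z\rangle=0$. Hence $J_bh=0$, and then $h=0$. By Schauder theory $\Delta_{\Sigma(b)}-1:C^{2,\alpha}_s\to C^{0,\alpha}_s$ is an isomorphism, and $L_b$ differs from it by a compact operator. So $L_b$ is invertible. The bound is uniform because $L_b$ depends continuously on $b$ in operator norm.
\end{proof}

\section{Solution of the full problem}\label{sF}

We now prove Theorem \ref{t2}. Let $a\in I$, $\mu=\M(a)$, $\delta=1/\log n$ and $m=\mu n\delta$. To each pair $(h,b)$ we associate
$$
\gamma=\frac m{|\tO|},\qquad \lambda=2+\frac{2\mu}{T_b},\qquad S=H_{\tS}+\gamma N-\lambda\ \in C^{0,\alpha}_s .
$$
The volume constraint in \eqref{scaled} holds by definition, so we only have to achieve $S=0$.

By \eqref{geo}, $\gamma=O(\delta)$. Proposition \ref{pN} then gives
\begin{equation}\label{U}
\gamma N=\frac{2\mu}{T_b}+O(\delta),\qquad \gamma\nabla N=O(\delta)\qquad\text{on the closure of }\tO .
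\end{equation}
Since $D\tilde y$ is bounded, $\gamma N-2\mu/T_b$ is $O(\delta)$ in $C^1(\TT)$. Together with \eqref{H} and Proposition \ref{pJ}, this yields a constant $C_1$ such that
\begin{equation}\label{E}
\|L_b^{-1}(S+J_bh)\|\le C_1\big(\delta+\|h\|^2\big).
\end{equation}

\subsection*{The dilation identity}
The divergence theorem, on $\tS$ and in $\tO$, gives
$$
\int_{\tS}H_{\tS}\;x\cdot\tilde\nu=2\Per(\tO),\qquad \int_{\tS}x\cdot\tilde\nu=3|\tO|,
$$
and
$$
\int_{\tS}N\,x\cdot\tilde\nu=3\int_{\tO}N-\int_{\tO}\int_{\tO}\frac{x\cdot(x-y)}{|x-y|^3}\,dx\,dy=\frac52\int_{\tO}N ,
$$
where the last step is symmetrization in $x$ and $y$. Inserting \eqref{geo} and \eqref{U}, we find
$$
\frac1n\int_{\tS}S\;x\cdot\tilde\nu=2A_b+\frac{5\mu V_b}{T_b}-3\Big(2+\frac{2\mu}{T_b}\Big)V_b+O(\delta+\|h\|).
$$
By Lemma \ref{del}, $2A_b-6V_b=\M(b)V_b/T_b$. Therefore
\begin{equation}\label{P}
P(h,b):=\frac{T_b}{nV_b}\int_{\tS}S\;x\cdot\tilde\nu=\M(b)-\M(a)+O(\delta+\|h\|).
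\end{equation}

\subsection*{The fixed point}
The set
$$
\mathcal K=\{h\in C^{2,\alpha}_s:\ \|h\|\le2C_1\delta\}\times I'
$$
is convex, and it is compact in $C^2(\TT)\times\R$. On it we define
$$
\Phi(h,b)=\Big(L_b^{-1}(S+J_bh),\ \ \M^{-1}\big(\M(b)-P(h,b)\big)\Big).
$$
Let $n$ be large. By \eqref{E}, the first component has norm at most $2C_1\delta$. By \eqref{P} and $\M'>0$, the second is well defined and equals $a+O(\delta)$, so it lies in $I'$. Hence $\Phi(\mathcal K)\subset\mathcal K$.

To see that $\Phi$ is continuous, fix $n$ and let $(h_j,b_j)\to(h,b)$ in $\mathcal K$. The surfaces converge in $C^2$, and $|\tO_j\triangle\tO|\to0$. The potentials converge uniformly, because $\int_G|x-y|^{-1}dy\le C|G|^{2/3}$ for every measurable set $G$. So $S_j+J_{b_j}h_j\to S+J_bh$ uniformly, and $P(h_j,b_j)\to P(h,b)$. Any limit point $(k,b')\in\mathcal K$ of $\Phi(h_j,b_j)$ then satisfies $L_bk=S+J_bh$ and $\M(b')=\M(b)-P(h,b)$, so it equals $\Phi(h,b)$. As $\mathcal K$ is compact, continuity follows.

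Schauder's theorem \cite[Theorem 11.1]{GT} states that a continuous map of a nonempty compact convex subset of a Banach space into itself has a fixed point. At a fixed point of $\Phi$ we have $\|h\|+|b-a|\le C\delta$, and
$$
S=\beta Z\quad\text{with }\beta=\langle h,Z\rangle,\qquad\qquad P(h,b)=0 .
$$
These two equations and \eqref{geo} give
$$
0=\int_{\tS}S\;x\cdot\tilde\nu=\beta\,nR\,\big(\langle Z,Z\rangle+O(\delta)\big).
$$
Hence $\beta=0$ for large $n$, and $S=0$.

Thus $\Omega=\gamma^{1/3}\tO$ solves \eqref{EL}, and \eqref{shape} holds with
$$
c=(\gamma\log n)^{-1/3}=\Big(\frac{|\tO|}{n\mu}\Big)^{1/3}=c_a+O(\delta).
$$

Smoothness follows by the usual bootstrap. Suppose that $\partial\Omega$ is $C^{k,\alpha}$ with $k\ge2$. The gradient of the potential of $\Omega$ is a single layer potential whose density is the inner normal. A single layer potential with $C^{k-1,\alpha}$ density on such a boundary belongs to $C^{k,\alpha}(\overline\Omega)$ \cite{Mir}. So $H_{\partial\Omega}\in C^{k,\alpha}$ by \eqref{EL}, and $\partial\Omega$ is $C^{k+2,\alpha}$ by elliptic regularity. This completes the proof of Theorem \ref{t2}.\qed

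\section{Appendix}

\begin{proof}[Verification of \eqref{param} and proof of Lemma \ref{del}]
Since $w^2-e^2\cos^2t=4q$, we have $r>0$ and
$$
w=r+\frac qr,\qquad e\cos t=r-\frac qr,\qquad (r',z')=\frac rw\,(-e\sin t,\,w).
$$
The vector $(-e\sin t,w)$ has length one. Hence $\nu_a$ is the outer unit normal, and the metric is $r^2(w^{-2}dt^2+d\theta^2)$. The principal curvatures are $w/r$ and $(e\sin t)'/z'=e\cos t/r$, and their sum is $2$. The radius $r$ oscillates between $r(\pi)=a$ and $r(0)=1-a$. So \eqref{param} is the unduloid with neck size $a$.

With all integrals taken in $t$ over $[0,2\pi]$,
$$
T_a=\int r=\frac12\int w,\qquad V_a=\pi\int r^3,\qquad A_a=2\pi\int\frac{r^2}w .
$$
Integrating $(r^2\sin t)'=r^2\cos t-2er^2\sin^2t/w$, we obtain
$$
W:=\frac12\int r^2\cos t=e\int\frac{r^2\sin^2t}w>0 .
$$
Since $1/w=w+e^2\sin^2t/w$, it follows that
$$
A_a=\pi\int r^2\,(2w+e\cos t)=\pi\int(3r^3+qr)=3V_a+\pi qT_a .
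$$
Finally, $\partial_ew=-e\sin^2t/w$ and $2\,\partial_er=\cos t+\partial_ew$, so
$$
\partial_eT_a=-\frac e2\int\frac{\sin^2t}w<0,\qquad \partial_eV_a=\frac{3\pi}2\,(2W-W)>0 .
$$
As $e=1-2a$, we get $dT_a/da>0$ and $dV_a/da<0$. Since also $dq/da=e>0$, the function $\M=2\pi qT_a^2/V_a$ has positive derivative.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AdPM} A. Averkiou, M. del Pino, M. Musso, \emph{An exact Delaunay flux identity for compact equilibria in the liquid drop model.} Preprint arXiv:2610.12689.

\bibitem{BW} N. Bohr, J. A. Wheeler, \emph{The mechanism of nuclear fission.} Phys. Rev. 56 (1939), 426--450.

\bibitem{CIM} P. Caldiroli, A. Iacopetti, M. Musso, \emph{On the non-existence of compact surfaces of genus one with prescribed, almost constant mean curvature, close to the singular limit.} Adv. Differential Equations 27 (2022), 193--252.

\bibitem{CM} P. Caldiroli, M. Musso, \emph{Embedded tori with prescribed mean curvature.} Adv. Math. 340 (2018), 406--458.

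\bibitem{CG} O. Chodosh, M. Gianocca, \emph{No compromise in the liquid drop model.} Preprint arXiv:2608.11517.

\bibitem{CR} O. Chodosh, I. Ruohoniemi, \emph{On minimizers in the liquid drop model.} Comm. Pure Appl. Math. 78 (2025), 366--381; arXiv:2401.04822.

\bibitem{CMT} R. Choksi, C. Muratov, I. Topaloglu, \emph{An old problem resurfaces nonlocally: Gamow's liquid drops inspire today's research and applications.} Notices Amer. Math. Soc. 64 (2017), 1275--1283.

\bibitem{dPFM} M. del Pino, R. L. Frank, M. Musso, \emph{The double sphere solution in the liquid drop model.} Preprint arXiv:2609.00108.

\bibitem{dPMZ} M. del Pino, M. Musso, A. Z\'u\~niga, \emph{Delaunay-like compact equilibria in the liquid drop model.} Arch. Ration. Mech. Anal. 249 (2025), Paper No. 74; arXiv:2409.14892.

\bibitem{DGM} F. De Regibus, M. Grossi, M. Musso, \emph{Bifurcations in isoperimetric problems with nonlocal interactions.} Preprint arXiv:2604.19170.

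\bibitem{Frank} R. L. Frank, \emph{Non-spherical equilibrium shapes in the liquid drop model.} J. Math. Phys. 60 (2019), 071506.

\bibitem{Gamow} G. Gamow, \emph{Mass defect curve and nuclear constitution.} Proc. R. Soc. Lond. A 126 (1930), 632--644.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order.} Second edition, Springer, Berlin, 1983.

\bibitem{Kap} N. Kapouleas, \emph{Complete constant mean curvature surfaces in Euclidean three-space.} Ann. of Math. (2) 131 (1990), 239--330.

\bibitem{MP} R. Mazzeo, F. Pacard, \emph{Constant mean curvature surfaces with Delaunay ends.} Comm. Anal. Geom. 9 (2001), 169--237.

\bibitem{Mir} C. Miranda, \emph{Sulle propriet\`a di regolarit\`a di certe trasformazioni integrali.} Atti Accad. Naz. Lincei Mem. Cl. Sci. Fis. Mat. Natur. Sez. I (8) 7 (1965), 303--336.

\bibitem{PWY} S. Peng, C. Wang, S. Yan, \emph{Construction of solutions via local Pohozaev identities.} J. Funct. Anal. 274 (2018), 2606--2633.

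\bibitem{RW1} X. Ren, J. Wei, \emph{A toroidal tube solution to a problem involving mean curvature and Newtonian potential.} Interfaces Free Bound. 13 (2011), 127--154.

\bibitem{RW2} X. Ren, J. Wei, \emph{Double tori solution to an equation of mean curvature and Newtonian potential.} Calc. Var. Partial Differential Equations 49 (2014), 987--1018.

\end{thebibliography}

\end{document}
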